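\documentclass[aps,pre,onecolumn,groupedaddress,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{result}{Result}

\begin{document}

\title{Exact Strength Distribution in Gradient Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This article determines the strength distribution of networks whose
weights are set by differences of random node fitness. For uniform
fitness and linear weights, the mean strength density is obtained
exactly for every number of nodes $N$. It is a mixture of beta
densities with Borel weights, minus an explicit term that is
exponentially small in the bulk. This gives the finite-size
correction to the mean-field power law $\gamma=1/2$, with an error
bound that is uniform from strengths of order $1/N$ to strengths near
$N/2$, and the shape of both cutoffs. The inverse problem is also
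solved. For every weight function in a class containing all powers,
a distribution is the limiting strength distribution of some fitness
model if and only if its support contains zero. The fitness model is
unique up to translation if it is bounded below or if the weights are
linear, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

Power laws in the degrees and strengths of complex networks have
motivated many generative models \cite{AB,Barrat}. Among the simplest
are those in which each node carries a random \emph{fitness} that
determines its connections \cite{Caldarelli,Boguna}. In the
\emph{gradient network} of Costa \cite{Costa}, a node receives an edge
from each less fit node, weighted by the fitness difference. (The same
name is used for a different model in \cite{TB}.) For uniform fitness,
Costa approximated the strength density by a power law with
$\gamma\approx0.35$, and he asked what happens for other fitness
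distributions.

The closest later work is that of Costa and Travieso \cite{CT}, who
replaced the strength of a node by its mean-field value. For fitness
density $\alpha v^{\alpha-1}$ on $(0,1)$ and weights proportional to
the power $\beta-1$ of the difference, they found
$\gamma=(\beta-1)/(\alpha+\beta-1)$. The value $\gamma=1/2$ for uniform
fitness and linear weights is thus due to them. They also treated the
tail for Pareto fitness. Other related works include limit theorems
for threshold networks \cite{Ide}, an upper bound of Dai and Chen
\cite{DC} on a quantity equivalent to the mean number of nodes below a
given strength, and the study by Servedio, Caldarelli and Butt\`a
\cite{SCB} of the \emph{inverse problem}, that of finding a fitness
distribution which produces a prescribed degree distribution. They
solved it for power laws and linking probabilities of product form.

The mean-field density diverges at zero and ends with a jump, and it
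comes with no estimate of its accuracy in a finite network. It also
leaves open which strength distributions the model can produce. The
present article answers both questions. For uniform fitness and linear
weights, we obtain an exact formula for the density at every size
(Result~\ref{res:exact}), and from it the corrected power law and its
two cutoffs (Result~\ref{res:regimes}). For arbitrary fitness and a
broad class of weights, we characterize all the attainable strength
distributions (Result~\ref{res:inverse}).

We first define the model, then derive the finite-size density, next
treat general fitness, and finally discuss some consequences.

\section{Gradient Networks}

Let $N\ge2$ nodes have independent real fitness values
$V_1,\dots,V_N$ with a common distribution function $F$. The edge from
node $j$ to node $i$ has weight $\sigma(V_i-V_j)$, so the
\emph{instrength} of node $i$ is
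\begin{equation}
 k_i=\sum_{j=1}^N\sigma(V_i-V_j).
\end{equation}
The weight function $\sigma$ is continuous, zero on $(-\infty,0]$, and
strictly increasing and unbounded on $[0,\infty)$. We also assume
that, for some constant $C$,
\begin{equation}\label{eq:doubling}
 \sigma(2x)\le C\,[1+\sigma(x)]\quad\text{for all }x.
\end{equation}
Since $a+b\le2\max(a,b)$, this implies
\begin{equation}\label{eq:subadd}
 \sigma(a+b)\le C\,[1+\sigma(a)+\sigma(b)].
\end{equation}
All the power weights of \cite{CT} satisfy these conditions. The
weights are called \emph{linear} if $\sigma(x)=x_+=\max(x,0)$.

The model of \cite{Costa} has linear weights, up to a constant factor,
and fitness uniform on the $N_r$ levels $0,1/N_r,\dots,(N_r-1)/N_r$.
Section~\ref{sec:finite} concerns its continuous version, used in
\cite{CT}, where the fitness is uniform on $(0,1)$.
Section~\ref{sec:general} covers any $F$, including the discrete one.

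\section{Analytical Derivation of the Finite-Size Instrength Density}
\label{sec:finite}

In this section the weights are linear and the fitness is uniform on
$(0,1)$. Almost surely exactly one node has zero instrength. We denote
by $h_N(s)\,ds$ the mean number of nodes with instrength in
$(s,s+ds)$, for $s>0$. The derivation will show that this density
exists and is continuous.

The instrength of the node of a given rank is a linear combination of
uniform order statistics, so classical formulas \cite{DK,Weisberg}
express its distribution as an alternating sum. The cancellations in
such sums hide the power law. We instead sum over all nodes first,
which leads to two series of nonnegative terms.

\subsection{The exact density}

We use the tree function $T(z)$, the solution in $[0,1]$ of
$Te^{-T}=z$ for $0\le z\le1/e$. Its standard expansions are
\cite{Corless}
\begin{equation}\label{eq:tree}
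 T(z)=\sum_{j\ge1}\frac{j^{j-1}}{j!}z^j,\qquad
 \frac1{1-T(z)}=\sum_{j\ge0}\frac{j^j}{j!}z^j ,
\end{equation}
where the second holds for $z<1/e$ and $0^0=1$. Because $T(1/e)=1$,
the numbers
\begin{equation}
 b_j=\frac{j^{j-1}e^{-j}}{j!},\qquad j=1,2,\dots,
\end{equation}
add up to one. They form the critical Borel distribution.

Fix $\lambda\ge2$, and put $q=e^{-\lambda}$ and
$\varphi=(1-q)/\lambda$. Given $V_i=v$, each of the other $N-1$ nodes
contributes independently to $k_i$, and
\begin{equation}
 \E\,e^{-\lambda(v-V_j)_+}=1-\xi(v),\qquad
 \xi(v)=v-\frac{1-e^{-\lambda v}}{\lambda}.
\end{equation}
Therefore
\begin{equation}
 L(\lambda):=\sum_{i=1}^N\E\,e^{-\lambda k_i}
 =N\int_0^1[1-\xi(v)]^{N-1}\,dv .
\end{equation}

We take $\xi$ as the integration variable, a substitution familiar
from the study of Ramanujan's $Q$-function \cite{FGKP}. It increases
from $0$ to $1-\varphi$. With $y=e^{-\lambda v}$ we have
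$d\xi/dv=1-y$ and $ye^{-y}=e^{-1-\lambda\xi}$, that is,
$y=T(e^{-1-\lambda\xi})$. Equation~\ref{eq:tree} gives
\begin{equation}
 \frac{dv}{d\xi}=J(\xi):=1+\sum_{j\ge1}j\,b_j\,e^{-\lambda j\xi}.
\end{equation}
This series converges for every $\xi>0$, so we can extend the integral
to $\xi=1$ and subtract the excess:
\begin{equation}\label{eq:split}
 L(\lambda)=N\int_0^1(1-\xi)^{N-1}J(\xi)\,d\xi
 -N\int_{1-\varphi}^1(1-\xi)^{N-1}J(\xi)\,d\xi .
\end{equation}

In the first term, integrate the series term by term and put $s=j\xi$.
This gives $1+\int_0^\infty e^{-\lambda s}H_N(s)\,ds$, where
\begin{equation}\label{eq:H}
 H_N(s)=N\sum_{j\ge1}b_j\left(1-\frac sj\right)_+^{N-1}.
\end{equation}

In the second term put $1-\xi=u\varphi$, so that
$\lambda\xi=\lambda-u(1-q)$. The term becomes
\begin{equation}\label{eq:second}
 N\varphi^N\int_0^1u^{N-1}
 \sum_{j\ge0}\frac{j^j}{j!}\,q^je^{j(u-1)}e^{-juq}\,du .
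\end{equation}
Expand $e^{-juq}$ in powers of $q$. The resulting double series
converges absolutely and uniformly in $u$, since $qe^{q}<1/e$ for
$\lambda\ge2$. The coefficient of $q^m$ is
\begin{equation}\label{eq:cm}
 c_m(u)=\frac1{m!}\sum_{j=0}^m\binom mj j^m e^{j(u-1)}(-u)^{m-j}
 =[z^m]\left(e^{z+u-1}-u\right)^m ,
\end{equation}
where $[z^m]$ extracts the coefficient of $z^m$.

The last form removes the cancellations. As $e^{u-1}\ge u$, all Taylor
coefficients of $e^{z+u-1}-u$ in $z$ are nonnegative. Taking the linear
term from each of the $m$ factors gives $c_m(u)\ge e^{-m(1-u)}$.
Evaluating the whole power series at $z=1-u$ gives
$c_m(u)(1-u)^m\le(1-u)^m$. Hence $1-m(1-u)\le c_m(u)\le1$ and
$c_m(u)>0$ for $0\le u<1$. The numbers
\begin{equation}\label{eq:a}
 a_{N,m}=N\int_0^1u^{N-1}c_m(u)\,du
\end{equation}
are therefore positive and satisfy
\begin{equation}\label{eq:abounds}
 1-\frac m{N+1}\le a_{N,m}\le1 .
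\end{equation}

Let $I_N$ be the density of a sum of $N$ independent uniform variables
on $(0,1)$. The Laplace transform of $I_N(s-m)$ is $\varphi^Nq^m$, so
Expression~\ref{eq:second} is the Laplace transform of
\begin{equation}
 R_N(s)=\sum_{m\ge0}a_{N,m}\,I_N(s-m).
\end{equation}
If $Y$ is a sum of $N-1$ such variables, then
$I_N(s-m)=\Prob(\lfloor s-Y\rfloor=m)$. Consequently
\begin{equation}\label{eq:sums}
 \sum_{m\ge0}I_N(s-m)=\Prob(Y\le s),\qquad
 \sum_{m\ge0}m\,I_N(s-m)\le\E(s-Y)_+ .
\end{equation}
Both $H_N$ and $R_N$ are bounded and continuous, and
Equation~\ref{eq:split} holds for all $\lambda\ge2$. The constant $1$
in its first term accounts for the node of zero instrength. Uniqueness
of Laplace transforms, with Equations~\ref{eq:abounds}
and~\ref{eq:sums}, now proves the following.

\begin{result}\label{res:exact}
For every $N\ge2$ and $s>0$,
\begin{equation}\label{eq:exact}
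 h_N(s)=N\sum_{j>s}\frac{j^{j-1}e^{-j}}{j!}
 \left(1-\frac sj\right)^{N-1}
 -\sum_{0\le m<s}a_{N,m}\,I_N(s-m),
\end{equation}
with $a_{N,m}$ given by Equations~\ref{eq:cm} and~\ref{eq:a}. The
subtracted term $R_N(s)=H_N(s)-h_N(s)$ is nonnegative and satisfies
\begin{equation}\label{eq:sandwich}
 \Prob(Y\le s)-\frac{\E(s-Y)_+}{N+1}\le R_N(s)\le\Prob(Y\le s).
\end{equation}
\end{result}

As a check, take $N=2$ and $0<s<1$. Since $\sum_jb_j/j=1/2$,
Equation~\ref{eq:exact} gives $(2-s)-s=2(1-s)$, which is the density
of $|V_1-V_2|$.

A uniform variable $U$ satisfies
$\E e^{t(U-1/2)}=\sinh(t/2)/(t/2)\le e^{t^2/24}$. The Chernoff bound
applied to Equation~\ref{eq:sandwich} therefore gives
\begin{equation}\label{eq:chernoff}
 0\le H_N(s)-h_N(s)\le
 \exp\left[-\frac{6}{N-1}\left(\frac{N-1}2-s\right)^2\right],
 \qquad 0<s\le\frac{N-1}2 .
\end{equation}

\subsection{The power law and its cutoffs}

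It remains to analyze $H_N$. Let $N\ge4$ and $x=Ns\ge1$. All implied
constants in this calculation are absolute. Stirling's formula gives
\begin{equation}\label{eq:stirling}
 \sqrt{2\pi}\,b_j=j^{-3/2}-\tfrac1{12}j^{-5/2}+O(j^{-7/2}).
\end{equation}
For $p\in\{3/2,5/2,7/2\}$, let $f_p(t)=t^{-p}(1-s/t)_+^{N-1}$. This
function vanishes for $0<t\le s$ and is twice continuously
differentiable. Its integral over $(0,\infty)$ is $s^{1-p}B(p-1,N)$,
where $B$ is the beta function. Differentiating twice and using
$(1-s/t)_+^{N-3}\le e^{-x/(4t)}$, we find
\begin{equation}
 |f_p''(t)|=O\!\left(t^{-p-2}(1+x/t)^2e^{-x/(4t)}\right).
\end{equation}
Rescaling $t$ by $x$ shows that $\int_0^\infty|f_p''|=O(x^{-p-1})$.
The error of the trapezoidal rule with unit step is at most
$\frac18\int|f_p''|$, so
\begin{equation}\label{eq:trap}
 \sum_{j\ge1}f_p(j)=s^{1-p}B(p-1,N)+O(x^{-p-1}).
\end{equation}

We combine Equations~\ref{eq:H}, \ref{eq:stirling} and~\ref{eq:trap},
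using $B(3/2,N)=B(1/2,N)/(2N+1)$ and $B(5/2,N)=O(N^{-5/2})$, to get
\begin{equation}
 \frac{\sqrt{2\pi}}{N}H_N(s)=\frac{B(1/2,N)}{\sqrt s}
 \left[1-\frac1{12(2N+1)s}\right]+O(x^{-5/2}).
\end{equation}
Put $A_N=N!/\Gamma(N+1/2)$, so that $NB(1/2,N)=\sqrt\pi A_N$. We have
$A_N\sim\sqrt N$, and $A_N\ge\sqrt N$ by the log-convexity of $\Gamma$.
In particular $B(1/2,N)/\sqrt s\ge x^{-1/2}$, and hence
\begin{equation}\label{eq:Hasym}
 H_N(s)=\frac{A_N}{\sqrt{2s}}
 \left[1-\frac1{12(2N+1)s}+O\!\left(\frac1{(Ns)^2}\right)\right],
 \qquad s\ge\frac1N .
\end{equation}

We now pass from $H_N$ to $h_N$ in three ranges of $s$. If
$1/N\le s\le(N-1)/2-\sqrt{N\ln N}$, Equation~\ref{eq:chernoff} gives
$R_N(s)\le N^{-6}$. This is absorbed in the error term of
Equation~\ref{eq:Hasym}, because $A_N/\sqrt{2s}\ge1$ and
$(Ns)^{-2}\ge N^{-4}$.

If $s=x/N$ with any fixed $x>0$, dominated convergence in
Equation~\ref{eq:H} gives $H_N(s)/N\to\sum_jb_je^{-x/j}$, while
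$0\le R_N\le1$.

If $s=N/2+z\sqrt{N/12}$ with $z$ fixed, Equation~\ref{eq:Hasym} gives
$H_N(s)\to1$. Since $Y$ has mean $(N-1)/2$ and variance $(N-1)/12$, we
have $\E(s-Y)_+=O(\sqrt N)$. By the central limit theorem, both bounds
in Equation~\ref{eq:sandwich} tend to the standard normal distribution
function at $z$. We have proved the following.

\begin{result}\label{res:regimes}
(a) Uniformly for $N\ge4$ and $1/N\le s\le(N-1)/2-\sqrt{N\ln N}$,
\begin{equation}\label{eq:bulk}
 h_N(s)=\frac{N!}{\Gamma(N+1/2)}\,\frac1{\sqrt{2s}}
 \left[1-\frac1{12(2N+1)s}+O\!\left(\frac1{(Ns)^2}\right)\right].
\end{equation}
(b) At the lower end, for every fixed $x>0$,
\begin{equation}\label{eq:lower}
 \lim_{N\to\infty}\frac1N\,h_N\!\left(\frac xN\right)
 =\sum_{j\ge1}\frac{j^{j-1}e^{-j}}{j!}\,e^{-x/j}.
\end{equation}
(c) At the upper end, for every fixed real $z$,
\begin{equation}\label{eq:upper}
 \lim_{N\to\infty}h_N\!\left(\frac N2+z\sqrt{\frac N{12}}\right)
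 =\frac1{\sqrt{2\pi}}\int_z^\infty e^{-t^2/2}\,dt .
\end{equation}
\end{result}

\section{Analytical Derivation of the Attainable Distributions}
\label{sec:general}

We return to a general weight function $\sigma$ and a general $F$,
which may have atoms and need not have a density. Define
\begin{equation}\label{eq:Phi}
 \Phi(v)=\int\sigma(v-x)\,dF(x)=\int_0^\infty F(v-y)\,d\sigma(y),
\end{equation}
where the two forms agree by Fubini's theorem. By
Equation~\ref{eq:subadd}, $\Phi$ is either finite everywhere or
infinite everywhere. In the second case the strong law of large
numbers gives $k_i/N\to\infty$ for each $i$. In the first case we call
$F$ \emph{admissible}.

Let $F$ be admissible, and let $\ell\ge-\infty$ be the lower end of its
support. By dominated convergence, $\Phi$ is continuous and tends to
zero as $v\downarrow\ell$. It is strictly increasing and unbounded for
$v\ge\ell$. Let $G_F$ be the distribution function of $\Phi(V)$, where
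$V$ has distribution $F$. Then
\begin{equation}\label{eq:FG}
 F(v)=G_F(\Phi(v))\qquad\text{for all real }v\ge\ell .
\end{equation}

For prescribed $G_F$, Equations~\ref{eq:Phi} and~\ref{eq:FG} form a
nonlinear convolution equation for $\Phi$. Equations of this type have
been studied on a half-line, where nontrivial solutions require an
Osgood-type condition on the nonlinearity \cite{Grip,Myd}, and on the
whole line for integrable kernels \cite{DiekKaper}. Here the kernel
$d\sigma$ has infinite mass, $\ell$ may be $-\infty$, and the
nonlinearity may be discontinuous.

\subsection{The limiting distribution}

A routine argument justifies the mean-field description. We have
$k_i/N=\Phi_N(V_i)$, where $\Phi_N(v)=N^{-1}\sum_j\sigma(v-V_j)$.
Almost surely, $\Phi_N\to\Phi$ at all rational points and the empirical
distribution of the $V_i$ converges weakly to $F$. Since each $\Phi_N$
is monotone and $\Phi$ is continuous, $\Phi_N\to\Phi$ uniformly on
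bounded intervals. The fraction of the $V_i$ outside a large interval
is small uniformly in $N$. For every bounded Lipschitz function $g$,
it follows that
\begin{equation}
 \lim_{N\to\infty}\frac1N\sum_ig(k_i/N)
 =\lim_{N\to\infty}\frac1N\sum_ig(\Phi(V_i))=\int g\,dG_F .
\end{equation}
Thus the empirical distribution of the $k_i/N$ converges weakly to
$G_F$, almost surely.

Every $x>0$ equals $\Phi(v)$ for some $v>\ell$. By
Equation~\ref{eq:FG}, the limit $G=G_F$ therefore satisfies
\begin{equation}\label{eq:cond}
 G(x)>0\qquad\text{for all }x>0 .
\end{equation}

\subsection{Construction of the fitness distribution}

We show that there is no other restriction. Let $G$ be any
distribution function on $[0,\infty)$ satisfying
Equation~\ref{eq:cond}, and let
$S(p)=\inf\{x\ge0:G(x)\ge p\}$ for $0\le p<1$. Then $S(0)=0$, and
Equation~\ref{eq:cond} says that $S(p)\to0$ as $p\downarrow0$.

For each $n$, choose $x_0\le x_1\le\dots\le x_{n-1}$ successively so
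that
\begin{equation}
 \frac1n\sum_{j<r}\sigma(x_r-x_j)=S(r/n),\qquad r=0,\dots,n-1 .
\end{equation}
This is possible because, for $r\ge1$, the left side is continuous in
$x_r$, equals $S((r-1)/n)$ at $x_r=x_{r-1}$, and tends to infinity. Put
$Q_n(p)=x_{\lfloor np\rfloor}$, and translate the points so that
$Q_n(1/2)=0$. Then
\begin{equation}\label{eq:Qn}
 \int_0^p\sigma(Q_n(p)-Q_n(t))\,dt=S(\lfloor np\rfloor/n)\le S(p).
\end{equation}
Keeping only $t\le\eta$ in the integral gives
\begin{equation}\label{eq:tight}
 \eta\,\sigma(Q_n(p)-Q_n(\eta))\le S(p),\qquad0<\eta\le p<1 .
\end{equation}
Take $\eta$ or $p$ equal to $1/2$. As $\sigma$ is unbounded, the
sequence $Q_n$ is bounded at each point of $(0,1)$. By Helly's
selection theorem, a subsequence converges pointwise on $(0,1)$ to a
finite nondecreasing function $Q$.

To take the limit in Equation~\ref{eq:Qn}, we must rule out a finite
contribution from a vanishing fraction of nodes with very low fitness.
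Let $0<\eta<p$, and apply Equation~\ref{eq:subadd} with
$a=Q_n(p)-Q_n(\eta)$ and $b=Q_n(\eta)-Q_n(t)$. The term in $a$ is
bounded by Equation~\ref{eq:tight}, and the term in $b$ by
Equation~\ref{eq:Qn} at the point $\eta$. We obtain
\begin{equation}
 \int_0^{\eta^2}\sigma(Q_n(p)-Q_n(t))\,dt
 \le C\left[\eta^2+\eta S(p)+S(\eta)\right].
\end{equation}
The right side does not depend on $n$ and tends to zero with $\eta$.
By Fatou's lemma the same bound holds for $Q$. On $[\eta^2,p]$ the
integrands are uniformly bounded and converge pointwise. Letting
$n\to\infty$ along the subsequence and then $\eta\to0$ yields
\begin{equation}\label{eq:Q}
 \int_0^p\sigma(Q(p)-Q(t))\,dt=S(p)
\end{equation}
at every continuity point $p\in(0,1)$ of $S$.

Let $F$ be the distribution of $Q(U)$, with $U$ uniform on $(0,1)$.
Since $\sigma(Q(p)-Q(t))=0$ for $t>p$, the left side of
Equation~\ref{eq:Q} is $\Phi(Q(p))$. Hence $F$ is admissible and
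$\Phi(Q(U))=S(U)$ almost surely, which means that $G_F=G$.

\subsection{Uniqueness}

Suppose that $G_F=G$ and that $F$ is bounded below, say $\ell=0$. Let
$\tilde F$ be another admissible distribution producing $G$, with
corresponding $\tilde\Phi$ and $\tilde\ell$. We use the comparison of
translates that is standard for convolution equations.

We claim that $\tilde\ell<0$ implies $\tilde\Phi>\Phi$ on $[0,\infty)$.
The inequality holds at $0$. Suppose it first fails at $v_*>0$. Then
Equation~\ref{eq:FG} gives $\tilde F\ge F$ on $[0,v_*]$. Also $F=0$ on
$(-\infty,0)$, whereas $\tilde F>0$ on $(\tilde\ell,0)$. Since
$d\sigma$ gives positive mass to each open subinterval of $(0,\infty)$,
Equation~\ref{eq:Phi} yields $\tilde\Phi(v_*)>\Phi(v_*)$. This
contradiction proves the claim.

If $\tilde\ell=-\infty$, the claim applies to all translates of
$\tilde F$. It gives $\tilde\Phi(1-t)>\Phi(1)>0$ for all $t$, which is
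false as $t\to\infty$. So $\tilde\ell$ is finite, and we may translate
it to $0$. The claim then gives $\tilde\Phi(v+\epsilon)>\Phi(v)$ for
all $\epsilon>0$ and $v\ge0$. Hence $\tilde\Phi\ge\Phi$, and by
symmetry $\tilde\Phi=\Phi$. Equation~\ref{eq:FG} gives $\tilde F=F$.

For linear weights no lower bound is needed. In this case
$\Phi(v)=\int_{-\infty}^vF$ is the integrated distribution function
\cite{GB}, and the problem is a mirror image of the classical
inversion of the excess wealth transform \cite{SS}. The function
$\Phi$ is convex, with right derivative $G(\Phi(v))>0$ for $v>\ell$.
Its inverse on $(0,\infty)$ is therefore concave, with right
derivative $1/G$. Applying the inverse to $X=\Phi(V)$ gives
\begin{equation}\label{eq:inversion}
 V=\text{const}+\int_1^X\frac{dy}{G(y)},
 \qquad X\text{ with distribution }G .
\end{equation}
If $G$ has an atom at zero, the formula extends to $X=0$ by continuity.
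The conclusions of this section so far are as follows.

\begin{result}\label{res:inverse}
Let $\sigma$ be any weight function as in Section~II.

(a) For every admissible $F$, the empirical distribution of the
$k_i/N$ converges weakly to $G_F$, almost surely.

(b) A distribution $G$ on $[0,\infty)$ equals $G_F$ for some admissible
$F$ if and only if zero belongs to its support.

(c) If one such $F$ is bounded below, all others are its translates.

(d) For linear weights, $F$ is always unique up to translation and is
given by Equation~\ref{eq:inversion}.
\end{result}

\subsection{Role of the hypotheses}

Part (b) can fail without Equation~\ref{eq:doubling}. Take
$\sigma(x)=(e^x-1)_+$, and suppose that some $F$ with finite $\Phi$
produces $G(x)=\min(x^2,1)$. Equations~\ref{eq:Phi} and~\ref{eq:FG}
remain valid. They give $F\le\Phi^2$ and show that
$y(v)=e^{-v}\Phi(v)=\int_{-\infty}^ve^{-x}F(x)\,dx$ is nondecreasing.
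Hence
\begin{equation}
 y(v)\le\int_{-\infty}^ve^{x}y(x)^2\,dx\le e^vy(v)^2=\Phi(v)\,y(v).
\end{equation}
Thus $\Phi\ge1$ wherever $\Phi>0$. This is impossible, since $\Phi$
takes all positive values.

Uniqueness can fail outside cases (c) and (d), even for power weights.
This follows from a theorem of Kozlov \cite{Kozlov}, which we state
with the direction of the variable reversed. For some integer $n$ and
some $\kappa>1$, the equation $u^{(n)}=|u|^\kappa$ has a solution near
$-\infty$ that is not one of the power solutions
$c\,(v_0-v)^{-n/(\kappa-1)}$. Like those solutions, it has nonnegative
derivatives up to order $n$ and lies between two positive multiples of
$|v|^{-n/(\kappa-1)}$ as $v\to-\infty$.

For either kind of solution, $u,u',\dots,u^{(n-1)}$ are monotone near
$-\infty$ and so must tend to zero there. Integrating $n$ times gives
\begin{equation}
 u(v)=\int_0^\infty u(v-y)^\kappa\,d\sigma(y),\qquad
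 \sigma(y)=y_+^n/n! .
\end{equation}
Replacing $u(v)$ by $\theta^{n/(\kappa-1)}u(\theta v)$ for a suitable
$\theta>0$, we may assume that $u(v_1)=1$ at some point $v_1$. Let
$F=u^\kappa$ up to $v_1$ and $F=1$ afterwards. Then $\Phi=u$ up to
$v_1$, so $G_F(x)=\min(x^\kappa,1)$. Kozlov's solution and a power
solution thus give the same $G$. The two fitness distributions are not
translates, because solutions of the differential equation that agree
on a half-line agree throughout their common domain.

\section{Discussion}

Result~\ref{res:regimes} shows that the exponent $1/2$ governs the mean
density over a range of strengths whose endpoints have a ratio of
order $N^2$. The divergence of the mean-field density at zero is absent
in a finite network. Indeed, $h_N(s)\le N$ for all $s$, and
Equation~\ref{eq:lower} describes the saturation. The mean-field jump
at $s=N/2$ becomes the profile of Equation~\ref{eq:upper}, of width
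$\sqrt{N/12}$. Below this upper edge, the single sum $H_N$ is very
accurate. For the size $N=2000$ used in \cite{Costa,CT}, the bound in
Equation~\ref{eq:chernoff} is less than $10^{-12}$ for all $s\le900$.

The value $0.35$ in \cite{Costa} is a local slope of the histogram.
For a density proportional to $s^{-1/2}$, the content of bin $K$ is
proportional to $\sqrt{K+1}-\sqrt K$, and
\begin{equation}
 -\frac{d\ln(\sqrt{K+1}-\sqrt K)}{d\ln K}=\frac12\sqrt{\frac K{K+1}} .
\end{equation}
This equals $\sqrt2/4\approx0.354$ at $K=1$, where the expansion in
\cite{Costa} is made, and increases to $1/2$. The discreteness of the
fitness in that model has little effect on the limit. With $N_r$
levels, $\Phi(r/N_r)=r(r+1)/(2N_r^2)$. For $0\le x\le1/2$ we thus have
$G_F(x)=(r+1)/N_r$, where $r$ is the largest level with
$r(r+1)\le2N_r^2x$. Since $r\le N_r\sqrt{2x}<r+2$, it follows that
$|G_F(x)-\sqrt{2x}|\le1/N_r$.

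Result~\ref{res:exact} also applies outside network theory. The number
$M(s)$ of nodes with $k_i<s$ equals the number of nonzero coordinates
in the Euclidean projection of $(1-V_1,\dots,1-V_N)$ onto the simplex
of nonnegative vectors with sum $s$. Dai and Chen \cite{DC} proved that
$\E M(s)<\sqrt{2s(N+1)+1/4}+1/2$. Integrating
Equation~\ref{eq:exact} replaces this bound by the identity
\begin{equation}
 \E M(s)=1+\sum_{j\ge1}j\,b_j\left[1-\left(1-\frac sj\right)_+^N\right]
 -\int_0^sR_N(t)\,dt ,
\end{equation}
in which the last integral lies between $0$ and $s\,\Prob(Y\le s)$.

Result~\ref{res:inverse} answers the question of \cite{Costa} about
other fitness models. Consider linear weights. By
Equation~\ref{eq:inversion}, the pure power law $G(x)=x^{1-\gamma}$ on
$[0,1]$, with $\gamma<1$, is produced only by $V=X^\gamma/\gamma$ (or
$V=\ln X$ if $\gamma=0$), up to translation. For $0<\gamma<1$, the
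bounded family of \cite{CT} is therefore the only source of such laws,
up to location and scale. On the other hand, let $G$ have density
proportional to $x^{-1/2}$ on $(0,1)$ and to $x^{-\gamma}$ on
$[1,\Lambda]$, for any real $\gamma$ and any finite $\Lambda>1$. The
integral in Equation~\ref{eq:inversion} is then bounded. A bounded
fitness can thus produce any exponent, including $\gamma>1$, over any
prescribed number of decades.

In the neuronal interpretation proposed in \cite{Costa,CT}, the weights
are synaptic strengths and the fitness may represent a growth factor.
Our results show that an observed exponent cannot by itself support
such a mechanism, since every exponent is attainable. However, if the
weight function is known and the fitness is bounded below, as a
concentration is, the full limiting strength distribution determines
the fitness distribution up to a shift.

Two questions remain open. The finite-size formula has been obtained
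only for continuous uniform fitness and linear weights, and an analogue
for other powers would be of interest. We also do not know exactly
which weight functions give uniqueness for every attainable
distribution.

\end{document}
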